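\documentclass[10pt,oneside]{amsart}
\usepackage[paper=a4paper,text={135mm,216mm},centering]{geometry}
\usepackage{amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Splices of pretzel knots and property R}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 5$, the splice of the pretzel knots $P(3,-3,4)$ and $P(3,-3,n)$ contains two knots with non-homeomorphic exteriors, each having $S^1\times S^2$ as its $0$-surgery. This gives a short, computer-free proof of a theorem of Kim--Park and Hayden--Mark--Piccirillo.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Gabai's property R theorem \cite{Gabai} says that the unknot is the only knot in $S^3$ with an $S^1\times S^2$ surgery. Kirby and Melvin \cite{KM} (see also \cite[Problem~1.16]{Kirby}) asked whether every homology sphere contains at most one such knot up to \emph{equivalence}, that is, up to orientation-preserving homeomorphism of the homology sphere. Infinitely many counterexamples were found by Kim and Park \cite{KP}, who compare hyperbolic volumes, and independently by Hayden, Mark, and Piccirillo \cite{HMP}, who detect exotic Mazur manifolds with knot Floer homology. Both proofs depend on computer calculations and on Thurston's hyperbolic Dehn surgery theorem. In this note we give a proof that needs neither of these, and uses no volumes or Floer homology.

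\begin{theorem}\label{thm:main}
There are infinitely many pairwise non-homeomorphic irreducible homology spheres, each containing knots $K$ and $K'$ such that $0$-surgery on either knot gives $S^1\times S^2$ and the exteriors of $K$ and $K'$ are not homeomorphic. In particular, $K$ and $K'$ are not equivalent.
\end{theorem}

The argument has two parts. We first splice two knots, each a band sum of a two-component unlink, and let $K$ and $K'$ be circles around the two bands. A $0$-surgery on either circle unknots the corresponding band sum, and so turns the splice into $S^1\times S^2$. We then tell $K$ from $K'$ by their homology sphere surgeries. These add twists to one band or to the other, and the JSJ decomposition \cite{JS,Joh} records which band was twisted.

\subsubsection*{Acknowledgments}
The plan of placing the two knots on opposite sides of a JSJ torus comes from \cite{KP}. The effect of $0$-surgery on a circle around a band is a well-known form of the light bulb trick; see \cite{Wang}, and compare \cite{GabaiBand} and \cite[Section~1]{HL}. We include a proof. The use of splices of slice knots as boundaries of contractible $4$-manifolds goes back to Gordon \cite{Gordon}.

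\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{figure}[htb]
\begin{tikzpicture}[thick,scale=.8]
  \draw (4.8,.9) arc (0:180:.8 and .17);
  \fill[white] (3.6,-1.3) rectangle (4.4,1.3);
  \fill[gray!25] (3.7,-1.3) rectangle (4.3,1.3);
  \foreach \s in {1,-1}{
    \draw[rounded corners=5pt] (.3,0)--(.3,1.6*\s)--(1.7,1.6*\s)--(1.7,0);
    \draw[rounded corners=5pt] (2.3,0)--(2.3,1.6*\s)--(3.7,1.6*\s)--(3.7,0);
    \draw[rounded corners=5pt] (-.3,0)--(-.3,2.1*\s)--(4.3,2.1*\s)--(4.3,0);}
  \draw[->] (1.9,2.1)--(2.1,2.1);
  \foreach \x/\lab in {0/3,2/-3,4/n}{
    \node[draw,fill=white,minimum width=9mm,minimum height=6mm] at (\x,0) {$\lab$};}
  \draw[white,line width=3.5pt] (3.25,.84) arc (200:340:.8 and .17);
  \draw (3.2,.9) arc (180:360:.8 and .17) node[right] {$c$};
  \node at (4,-.9) {$b$};
\end{tikzpicture}
\caption{The oriented knot $J_n$, the band $b$, and the circle $c$. The boxes count right-handed half twists.}\label{fig:J}
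\end{figure}

For $n\in\mathbb{Z}$, let $J_n$ be the pretzel knot $P(3,-3,n)$ of Figure~\ref{fig:J}, and let $E_n$ be its exterior. The two strands of the third column are the sides of a band $b$. Cutting this band leaves $P(3,-3)$, which is the two-component unlink. Thus $J_n$ is the band sum of the unlink along $b$, and in particular it is a ribbon knot. Let $c\subset E_n$ be the unknotted circle around $b$ shown in the figure.

Let
\[M_{m,n}=E_m\cup E_n\]
be the \emph{splice} of $J_m$ and $J_n$: the boundary tori are glued so that the meridian of each knot is identified with the longitude of the other. By the Mayer--Vietoris sequence, $M_{m,n}$ is a homology sphere. Let $K$ and $K'$ be the copies of $c$ in the first and the second piece, respectively.

Since $c$ and $J_m$ have linking number zero, their longitudes in $S^3$ are both null-homologous in $E_m\smallsetminus c$. In particular, surgery coefficients for $K$ in $M_{m,n}$ agree with those for $c$ in $S^3$, and the same holds for $K'$.

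\begin{proposition}\label{prop:surgery}
Let $m$, $n$, and $k$ be integers.
\begin{enumerate}
\item On $M_{m,n}$, the $-\frac1k$-surgery along $K$ gives $M_{m+2k,n}$, and the $-\frac1k$-surgery along $K'$ gives $M_{m,n+2k}$.
\item On $M_{m,n}$, the $0$-surgery along either $K$ or $K'$ gives $S^1\times S^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, it suffices to treat $K$. The $-\frac1k$-surgery on $c$ adds $k$ full twists to $b$. It therefore turns $E_m$ into $E_{m+2k}$, preserving the meridian and the longitude. This proves (1).

For (2), we first show that $J_m$ bounds an embedded disk in the copy of $S^1\times S^2$ obtained from $S^3$ by $0$-surgery on $c$. Let $D$ be the union of two disjoint disks spanning the unlink. After making $b$ thin and putting it in general position, we may assume that, apart from its ends, $b$ meets $D$ only by passing transversely through it, say $\ell$ times. Slide $c$ along $b$ until it comes before all of these intersections. We can then find a cylinder $[0,\ell]\times\{z\in\mathbb{C}:|z|\leq 1\}$ along the band such that
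\begin{itemize}
\item $b$ runs through the cylinder within the region $|z|<\frac12$;
\item $D$ meets the cylinder in the disks $\{i\}\times\{|z|\leq1\}$, for $i=1,\dots,\ell$;
\item a tubular neighborhood of $c$ misses $D\cup b$ and meets the cylinder in the annulus $\{0\}\times\{\frac12\leq|z|\leq1\}$.
\end{itemize}
Choose radii $1>r_1>\dots>r_\ell>\frac12$. The circles $\{0\}\times\{|z|=r_i\}$ are longitudes of $c$, so they bound disjoint meridian disks $\Delta_i$ in the surgery solid torus. For each $i$, replace the subdisk $\{i\}\times\{|z|\leq r_i\}$ of $D$ by the disk
\[\Delta_i\cup\bigl([0,i]\times\{|z|=r_i\}\bigr).\]
The tubes are nested, they miss $b$, and each passes through the holes made at the earlier levels. Hence $D$ becomes a union $D'$ of two disjoint embedded disks meeting $b$ only in its ends, and $D'\cup b$ is an embedded disk bounded by $J_m$.

It follows that $0$-surgery on $c$ turns $E_m$ into $V\mathbin{\#}(S^1\times S^2)$, where $V$ is a solid torus. The longitude of $J_m$ is still null-homologous, so it is the meridian of $V$. The splice glues this curve to the meridian of $J_n$, and so $V\cup E_n=S^3$. The $0$-surgery on $K$ is therefore $(V\cup E_n)\mathbin{\#}(S^1\times S^2)=S^1\times S^2$.
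\end{proof}

In view of Proposition~\ref{prop:surgery}(1), we can distinguish the knots by distinguishing the manifolds $M_{m,n}$. We will use two classical facts about pretzel knots.

\begin{theorem}\label{thm:pretzel}
Let $J=P(p,q,r)$ be a pretzel knot with $|p|,|q|,|r|\geq2$.
\begin{enumerate}
\item \textup{(Montesinos \cite{Mon})} The double cover of $S^3$ branched along $J$ is Seifert fibered over $S^2$ with three exceptional fibers, of orders $|p|$, $|q|$, and $|r|$.
\item \textup{(Oertel \cite[Corollary~5]{Oer})} The knot $J$ is a torus knot or is hyperbolic.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:JSJ}
Let $m,n,m',n'$ be integers of absolute value at least $4$. Then $M_{m,n}$ is irreducible, and if it is homeomorphic to $M_{m',n'}$, then $\{|m|,|n|\}=\{|m'|,|n'|\}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:pretzel}(1), the fundamental group of the double branched cover of $J_n$, modulo its center, is the Fuchsian triangle group of type $(3,3,|n|)$. The largest order of a torsion element of this group is $|n|$. Thus $J_n$ is non-trivial, and the homeomorphism type of the pair $(S^3,J_n)$ determines $|n|$. A non-trivial torus knot has non-zero signature and so is not ribbon. Hence $J_n$ is hyperbolic by Theorem~\ref{thm:pretzel}(2). The same statements hold for $m$, $m'$, and $n'$.

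The two pieces of $M_{m,n}$ are therefore irreducible, atoroidal, and not Seifert fibered, and they have incompressible boundary. So $M_{m,n}$ is irreducible and $E_m\cup E_n$ is its JSJ decomposition, and likewise for $M_{m',n'}$. This decomposition is unique up to isotopy \cite{JS,Joh}. After an isotopy, and after exchanging $m'$ and $n'$ if necessary, a homeomorphism $h\colon M_{m,n}\to M_{m',n'}$ thus takes $E_m$ to $E_{m'}$ and $E_n$ to $E_{n'}$.

The longitude of a knot is the only slope that is null-homologous in its exterior, so $h$ takes the longitude of $J_n$ to that of $J_{n'}$. These slopes are also the meridians of $J_m$ and $J_{m'}$. Hence $h|_{E_m}$ extends to a homeomorphism $(S^3,J_m)\to(S^3,J_{m'})$, and $|m|=|m'|$. In the same way, $|n|=|n'|$.
\end{proof}

The main theorem follows by combining the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the homology spheres $M_{4,n}$ for $n\geq5$. They are irreducible and pairwise non-homeomorphic by Proposition~\ref{prop:JSJ}. In each of them, $K$ and $K'$ have $0$-surgery $S^1\times S^2$ by Proposition~\ref{prop:surgery}(2).

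Suppose that there is a homeomorphism from the exterior of $K$ to the exterior of $K'$. It matches up the slopes whose fillings are homology spheres, and for either knot these are exactly the slopes $-\frac1k$ with $k\in\mathbb{Z}$. By Proposition~\ref{prop:surgery}(1), we obtain a bijection $k\mapsto k'$ of $\mathbb{Z}$ such that
\[M_{4+2k,\,n}\cong M_{4,\,n+2k'}\quad\text{for all }k.\]
The inequality $|n+2k'|\geq4$ fails for only finitely many $k$, so it holds for some $k>0$. For this $k$, Proposition~\ref{prop:JSJ} gives $\{4+2k,n\}=\{4,|n+2k'|\}$. This is a contradiction, since $4+2k>4$ and $n>4$.
\end{proof}

\begin{thebibliography}{HMP21}

\bibitem[Gab87a]{Gabai}
David Gabai, \emph{Foliations and the topology of $3$-manifolds. \textup{III}}, J. Differential Geom. \textbf{26} (1987), no.~3, 479--536.

\bibitem[Gab87b]{GabaiBand}
David Gabai, \emph{Genus is superadditive under band connected sum}, Topology \textbf{26} (1987), no.~2, 209--210.

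\bibitem[Gor75]{Gordon}
Cameron McA. Gordon, \emph{Knots, homology spheres, and contractible $4$-manifolds}, Topology \textbf{14} (1975), 151--172.

\bibitem[HL22]{HL}
Jennifer Hom and Tye Lidman, \emph{Dehn surgery and nonseparating two-spheres}, Gauge theory and low-dimensional topology: progress and interaction, Open Book Ser., vol.~5, Math. Sci. Publ., 2022; arXiv:2006.11249.

\bibitem[HMP21]{HMP}
Kyle Hayden, Thomas~E. Mark, and Lisa Piccirillo, \emph{Exotic Mazur manifolds and knot trace invariants}, Adv. Math. \textbf{391} (2021); arXiv:1908.05269.

\bibitem[Joh79]{Joh}
Klaus Johannson, \emph{Homotopy equivalences of $3$-manifolds with boundaries}, Lecture Notes in Mathematics, vol.~761, Springer, Berlin, 1979.

\bibitem[JS79]{JS}
William Jaco and Peter~B. Shalen, \emph{Seifert fibered spaces in $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{21} (1979), no.~220.

\bibitem[Kir97]{Kirby}
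Robion Kirby, \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2, Amer. Math. Soc., 1997, pp.~35--473.

\bibitem[KM78]{KM}
Robion Kirby and Paul Melvin, \emph{Slice knots and property R}, Invent. Math. \textbf{45} (1978), no.~1, 57--59.

\bibitem[KP19]{KP}
Min Hoon Kim and JungHwan Park, \emph{Homology spheres and property R}, arXiv:1906.11234, 2019.

\bibitem[Mon73]{Mon}
Jos\'e~M. Montesinos, \emph{Variedades de Seifert que son recubridores c\'iclicos ramificados de dos hojas}, Bol. Soc. Mat. Mexicana (2) \textbf{18} (1973), 1--32.

\bibitem[Oer84]{Oer}
Ulrich Oertel, \emph{Closed incompressible surfaces in complements of star links}, Pacific J. Math. \textbf{111} (1984), no.~1, 209--230.

\bibitem[Wan22]{Wang}
Joshua Wang, \emph{The cosmetic crossing conjecture for split links}, Geom. Topol. \textbf{26} (2022); arXiv:2006.01070.

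\end{thebibliography}

\end{document}
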